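# Single-shot fixed-point QAOA with an explicit depth bound for dense QUBO problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fixed-point Quantum Approximate Optimization Algorithm (fpQAOA), in which one schedule of angles serves a whole problem class. We construct schedules from three ingredients: (i) addressing qubits through the parities of integer couplings, (ii) dephasing generated by the same parities, and (iii) a working memory that is written and read through the couplings. On every dense QUBO instance satisfying deterministic regularity conditions, with or without linear terms, one shot matches a given $k$-step Lipschitz first-order algorithm to within $\varepsilon$ per spin. The depth is independent of the number of qubits and at most $\exp[\mathrm{poly}(k,\log(1/\varepsilon))]$. For Sherrington–Kirkpatrick and weighted MaxCut ensembles with symmetric integer weights, the number of shots needed for any approximation ratio $\alpha<1$ therefore tends to one, at depth $\exp[\mathrm{poly}(1/(1-\alpha))]$. Earlier work gave numerical evidence for bounded shot counts and, for the Gaussian model, an existence theorem with no depth bound.

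## I. Introduction

The Quantum Approximate Optimization Algorithm (QAOA) [1] is usually run inside a classical loop that tunes its angles. The fixed-point approach avoids this loop by reusing one schedule across instances [2]. Its cost is then set by the depth $p$ and the number of shots.

Chernyavskiy *et al.* [3] combined a two-parameter schedule, depth $p=n$ on $n$ qubits, and Frobenius normalization. In simulations of Sherrington–Kirkpatrick (SK) and weighted MaxCut instances with $n\le30$, the median number of shots needed for approximation ratio (AR) $0.95$ did not grow. They left open the large-$n$ behavior, smaller depths, and ARs approaching one.

For the SK model, the fixed-depth energy concentrates as $n\to\infty$ [4], and its limit is shared by a class of non-Gaussian ensembles [5]. Basso *et al.* conjectured that the optimized limit approaches the ground-state energy as $p$ grows [6], and high-depth computations support this [7]. A recent OpenAI preprint proves the conjecture for Gaussian couplings and zero field [8]. Together with Ref. [4], it gives a bounded number of shots at every AR below one for that ensemble. Its proof passes through an infinite-degree tree limit and gives no bound on the depth.

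Here we obtain two stronger guarantees.

- Theorem 1 holds for each regular dense instance. The couplings need not be random, and linear terms are allowed.
- Theorem 2 bounds the depth sufficient for any AR $\alpha<1$ on the two main ensembles of Ref. [3]. To our knowledge, it is the first explicit size-independent bound of this kind.

Like Ref. [8], we make QAOA carry out a classical computation using helper spins and small groups of sites. Degree parities were used to split QAOA Lie algebras in Ref. [9]. We also borrow Fourier synthesis of pulses [10], associative memory [11], uncomputation [12], and rounding after a random shift [13]. The new step is to combine them into a reusable memory whose errors add rather than compound.

Section II fixes the setting, Section III describes the construction, Section IV proves the guarantees, and Section V discusses limitations. Technical proofs are in the appendices.

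## II. Preliminaries

### A. The QAOA ansatz

We minimize
$$C(z)=\tfrac12 z^TJz+b^Tz,\qquad z\in\{\pm1\}^n,$$
where $J$ is symmetric with zero diagonal. Replacing $z_i$ by the Pauli operator $Z_i$ gives the cost Hamiltonian $H_C$. One shot measures
$$|\boldsymbol\beta,\boldsymbol\gamma\rangle=\prod_{j=1}^p e^{-\mathrm i\beta_j\sum_iX_i}\,e^{-\mathrm i\gamma_jH_C}\,|+\rangle^{\otimes n}.$$
Let $c_{\min}$ and $c_{\max}$ be the extreme costs. Following Ref. [3], let $P_\alpha$ be the probability that the outcome obeys $C(z)-c_{\min}\le(1-\alpha)(c_{\max}-c_{\min})$. The shots-to-solution is $\mathrm{STS}_\alpha=1/P_\alpha\ge1$.

### B. Dense instances and first-order methods

For $K\ge2$, call an instance *$K$-regular* if, for all $i\ne j$,
$$\|J\|\le K,\quad |b_i|\le K,\quad \sum_lJ_{il}^2\ge K^{-2},\quad \sum_lJ_{il}^4\le \frac{K^4}{n},\quad |(J^2)_{ij}|\le\frac1{\log n}.\tag{1}$$
Thus the rows of $J$ are spread out and nearly orthogonal.

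A *$(k,L)$ first-order method* (cf. Ref. [14]) consists of functions $f_t:\mathbb R^{t+1}\to[-1,1]$, $0\le t\le k$, that are $L$-Lipschitz for the $\ell^1$ norm. We take $k\ge1$ and $L\ge2$. The method draws a uniform gauge $\tau\in\{\pm1\}^n$, sets $J^\tau_{ij}=\tau_iJ_{ij}\tau_j$, and iterates
$$g^0=\tau b,\qquad x^t=f_t(g^0,\dots,g^t),\qquad g^{t+1}=J^\tau x^t.\tag{2}$$
Functions and products of vectors act entrywise. The value of the method is $C(\tau x^k)$, which is the mean cost after independent rounding to spins. Examples are projected gradient descent from random signs, mean-field annealing, and approximate message passing (AMP) with bounded Lipschitz updates.

We write $P_A$ for the projector onto the coordinates in $A$, and $z_A=P_Az$. The symbol $O(\cdot)$ hides absolute constants. The symbols $O_*$, $\Omega$ and $o$ refer to $n\to\infty$ with all other parameters fixed. "W.o.p." means with probability $1-e^{-\Omega(n)}$.

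We use the Hoeffding, Efron–Stein and Talagrand inequalities [15]. The last says that a convex $\Lambda$-Lipschitz function of independent bounded variables has sub-Gaussian fluctuations of scale $O(\Lambda)$.

## III. Modified fpQAOA

The ansatz itself is unchanged. We (M1) use integer couplings to label the qubits, (M2) use the labels to turn the circuit into a Markov chain, and (M3) reserve a small fraction of the qubits as memory.

Fix a $(k,L)$ method and $0<\varepsilon<1/2$. Let $G$ be the least power of two above $(KL/\varepsilon)^{c_0k}$, where $c_0$ is a large absolute constant. Set
$$\lambda=G^4,\quad M=G^{12},\quad N=G^{30k},\quad \Delta_t=N^{-14(k+1-t)},$$
$$\delta=\Delta_0^{40},\quad q=\log_2\frac{2}{\delta\Delta_0},\quad m=3q^2.\tag{3}$$
Here $M$ will count blocks, $N$ will bound the number of classical gates, $q$ is a word length, and $m$ counts registers. Note that $q=O(k^2\log G)$ and $e^{-G^2/4}\le\delta/2$.

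### A. Integer couplings and parity labels

An *integer version* of $J$ is a matrix $\kappa w$, where $\kappa>0$ is known and the $w_{ij}$, $i<j$, are independent integers such that:

- **(W1)** each $w_{ij}$ is odd with probability in $[n^{-0.8},1-n^{-0.8}]$;
- **(W2)** $\sum_{i<j}|\kappa w_{ij}-J_{ij}|\le n^{0.8}$ with probability $1-o(1)$.

The circuit uses the Hamiltonian of $(\kappa w,b)$. Every $J$ has an integer version: take $\kappa=n^{-2}$ and add a fair bit to $\lfloor J_{ij}/\kappa\rfloor$. This changes each cost by at most $1$. For the integer ensembles of Theorem 2, no preprocessing will be needed.

Call a set $A$ *addressable* if $U_A(\beta)=\exp(-\mathrm i\beta\sum_{i\in A}X_i)$ is available for all $\beta$. Let $\mathcal X_A$ denote conjugation by $U_A(\pi/2)$, and let $V$ be the set of all sites. For disjoint addressable sets $A$ and $D$,
$$\tfrac14(1-\mathcal X_A)(1-\mathcal X_D)H_C=\kappa\!\!\sum_{i\in A,\,j\in D}\!\!w_{ij}Z_iZ_j,\qquad
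\tfrac14(1-\mathcal X_A)(1-\mathcal X_V)H_C=\sum_{i\in A}b_iZ_i.\tag{4}$$
All terms commute, so four cost layers implement either evolution exactly. For an edge set $F$ isolated in this way, integrality gives the *parity gate*
$$\exp\Big(-\frac{\mathrm i\pi}{2}\sum_{ij\in F}w_{ij}Z_iZ_j\Big)\propto\prod_iZ_i^{\sum_{j:\,ij\in F}w_{ij}}.\tag{5}$$

Start with the single class $V$. At each level, let $F$ consist of the edges inside the current classes, and split every class according to the parity of the exponent in Eq. (5). The Hamiltonian of $F$ is $H_C$ minus terms of the form (4). If $\Pi$ is its parity gate, then $U_A(\beta/2)\,\Pi\,U_A(\pm\beta/2)\,\Pi$ addresses the two parts of $A$. Level $d$ multiplies the depth by $O(4^d)$, so all level-$s$ classes are addressable at depth $2^{O(s^2)}$.

Fix one class $T$ at level $\log_2G$. To obtain $r$ labels, continue to level $s=\log_2G+\lceil\log_2(r+1)\rceil$. Then $T$ contains classes $T_1,\dots,T_{r+1}$. The *labels* of a site $i\notin T$ are
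$$\ell_a(i)=\sum_{j\in T_a}w_{ij}\bmod2,\qquad a=1,\dots,r.$$
Equation (5) implements $\prod_{i\notin T}Z_i^{\ell_a(i)}$, up to $Z$ gates on $T$. The qubits of $T$ play no further role.

Conjugating $U_{V\setminus T}$ by these gates multiplies each $X_i$ by a Walsh character of its labels. Expanding an indicator in characters shows that a set defined by $j$ label bits is addressable at depth $2^{O(j+s^2)}$. We will need $r=O(Nq)$, so $s=O(q)$.

In the *independent model*, each site lies in $T$ independently with probability $1/G$, and all label bits are independent and fair. In both models, sites of $T$ receive independent dummy labels.

**Lemma 1.** Under (W1), every function $\Psi(T,\ell)\in[0,1]$ satisfies $\mathbb E\Psi\le C_0\,\mathbb E_{\rm ind}\Psi+o(1)$, where $C_0$ depends only on $s$.

The proof is in Appendix A. For the rest of this section we work in the independent model and replace $\kappa w$ by $J$ in the gates (4). Section IV justifies both steps.

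### B. Dephasing and random-flip gates

Using labels, assign each site outside $T$ to the *seed* $S$ or to one of $m$ *registers*, each with probability $1/G$. The remaining sites form the work set $W$. Further labels give every site a uniform index in $\{1,\dots,M\}$. Work sites with a common index form a *block*.

All gates below conserve the seed spins $z_S$, so we condition on them. They are uniformly distributed. Put $h=Jz_S$, and let $\tau_i$ be $\operatorname{sgn}h_i$ times a label sign. Then $\tau$ is uniform and independent of the partition.

The *frame* consists of $T$, the roles, the indices, $z_S$ and $\tau$. Unless called physical, spins and coefficients are henceforth written in the gauge $\tau$. Let $J_{\rm d}$ be the part of $J$ joining sites of equal index.

**Lemma 2.** With probability $1-o(1)$ the frame is *typical*, meaning that:

1. $|V\setminus W|\le2(m+2)n/G$.
2. For every site $i$, block $B$, and register or seed $R$,
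$$\sum_{l\in R}J_{il}^2\ge\frac1{2K^2G},\qquad \sum_{l\in B}J_{il}^2\le\frac{2K^2}M,\qquad\sum_{j\in B\setminus i}(JP_RJ)_{ij}^2\le\frac{2K^4}M.$$
3. At most $\delta n$ sites have $|h_i|<\delta^2$.
4. The iterates (2) satisfy $\|J_{\rm d}x^t\|\le3K\sqrt{n/M}$.

The proof is in Appendix B. Fix a typical frame.

A *random-flip gate* has a block or register $A$ as its target. Its sources $D_1,\dots,D_d$ are subsets of other blocks or registers. It flips each $i\in A$ independently with probability
$$\varphi\big(\ell(i);(Jz_{D_1})_i,\dots,(Jz_{D_d})_i,b_i\big).$$
We require $d=O(m)$, that the sources and $\varphi$ involve $O(m)$ label bits, and that $\varphi$ be $\delta^{-2}$-Lipschitz in its real arguments.

**Lemma 3.** Any sequence of at most $N$ random-flip gates has a QAOA implementation of depth $e^{O(q^3)}$. Averaged over dedicated label bits, its measurement statistics are those of a Markov chain. The chain starts with all work and register spins equal to $+1$ and executes the gates. W.o.p., the initialization and each gate have only $O(\delta)n$ faulty sites. This remains true if any fixed pattern of $o(n)$ extra $Z$ gates is inserted.

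*Proof.* Let $v_i$ list $h_i$, the physical source fields and the physical $b_i$. For any vector $\omega$, Eq. (4) applies $e^{-\mathrm i(\omega\cdot v_i)Z_i/2}$ to all targets at once. Moreover,
$$e^{-\mathrm i(\omega\cdot v)Z/2}Xe^{\mathrm i(\omega\cdot v)Z/2}=\cos(\omega\cdot v)X+\sin(\omega\cdot v)Y.$$
Combining $\pm\omega$ gives the generators $\cos(\omega\cdot v)X$ and $\sin(\omega\cdot v)Y$.

Treat each value of the relevant labels separately. Gauge fields are physical fields multiplied by $\tau_i$, so the desired angle $\vartheta=\arcsin\sqrt\varphi$ is an even function of $v_i$. Multiply it by $\min(1,|h_i|/\delta^2)$ and by an even Lipschitz cutoff that equals one on $\|v_i\|_\infty\le1/\delta$ and vanishes beyond $2/\delta$. By Lemma 2 and $\|J\|\le K$, this affects $O(\delta)n$ sites.

The result extends to an even periodic function that is Hölder-$\frac12$ with constant $\delta^{-O(1)}$. A Fejér mean with $\delta^{-O(m)}$ cosine terms and bounded coefficients approximates it uniformly within $\delta$. A single-qubit product formula with $\delta^{-O(m)}$ steps then implements $e^{-\mathrm i\vartheta X}$ within $O(\delta)$ on each remaining site. Using sines instead implements $e^{\mathrm i\pi\tau_iY/4}$, which takes $|+\rangle$ to the physical spin $\tau_i$. The total depth is $N\delta^{-O(m)}2^{O(s^2)}=e^{O(q^3)}$.

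After the initialization and after each gate, apply $\prod_{i\notin T}Z_i^{\ell_a(i)}$ with a bit $a$ used nowhere else. Averaging over this bit removes all off-diagonal density-matrix elements outside $T$. The evolution is therefore a Markov chain with conditionally independent flips.

Its flip probabilities are correct within $O(\delta)$ outside $O(\delta)n$ sites. Couple each step to the ideal gate applied to the current spins, and use Hoeffding's inequality. Extra $Z$ gates change the flip probabilities only at the sites where they act. ∎

### C. Memory stored through the couplings

A label is *fresh* if no earlier gate depends on it. Random offsets make rounding reproducible, in the following sense.

**Lemma 4.** Fix $u\in\mathbb R^n$ and $\delta\le\eta<1$. At each site place thresholds with spacing $\Delta$, shifted independently by one of $1/\delta$ equally spaced offsets. W.o.p., the following holds for every $u'$ with $\|u'-u\|\le\eta^{3/2}\Delta\sqrt n$. Outside $O(\eta)n$ sites, $u_i$ and $u_i'$ lie between the same two thresholds, at distance at least $\eta\Delta$ from both.

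*Proof.* By Hoeffding's inequality, $O(\eta)n$ of the $u_i$ lie within $2\eta\Delta$ of a threshold. At most $\eta n$ sites have $|u_i'-u_i|>\eta\Delta$. ∎

Whenever a gate thresholds a real argument, we smooth the jump over a width $\delta$.

To *write* a block $B$ into a register $R$, take fresh signs $\xi_j$ and fresh thresholds $\theta_l$, the latter uniform on $1/\delta$ equally spaced points of $[-1,1)$. Apply
$$z_l\mapsto z_l\,\operatorname{sgn}\big[\lambda(J(\xi z_B))_l-\theta_l\big],\qquad l\in R.\tag{6}$$
To *erase*, apply the same gate with the same labels.

**Lemma 5.** Suppose $R$ has at most $G^{-24}n$ negative spins when $z_B=y$ is written. Then w.o.p.:

1. $\xi_jy_j(Jz_R)_j\ge1$ for all but $O(K^2\delta)n$ sites $j\in B$.
2. If $z_B$ differs from $y$ on at most $N^{-7}n$ sites at the time of erasure, then $R$ is restored on all but $N^{-2}n$ sites.

The proof is in Appendix C. By the first statement, a gate on $B$ can *read* $y_j$ by clipping $\xi_j(Jz_R)_j$ to $[-1,1]$. Functions of several readings are extended multilinearly. As long as all erasures meet the condition in the second statement, registers stay below $G^{-24}n$ negative spins throughout $N$ gates.

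Call a stored vector a *cell* on $B$. We use four operations.

- **Open.** A new cell has all entries $+1$. It needs no register until its first swap, in which the old reading is $+1$ and the erasure is skipped.
- **Swap.** Write $z_B$ into a free register, multiply $z_B$ by the new and old readings, and erase the old register. This exchanges $z_B$ with the cell.
- **Update.** Swap, apply a random-flip gate to $B$, and swap back. The gate may read the other cells on $B$, labels, $b$, and the field of another block.
- **Close.** Swap, multiply $z_B$ by the reading, and erase.

A swap or update is correct outside $\sqrt\delta\,n$ sites. Call a closing *legal* if the cell has at most $N^{-7}n/2$ negative entries. A legal closing meets the erasure condition and changes $z_B$ on at most $N^{-7}n$ sites.

Because a block is much smaller than a register, each site of a few chosen blocks can hold many bits at once. Recomputing fields when they are needed then gives the following result, proved in Appendix D.

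**Lemma 6.** There is a program of at most $N$ random-flip gates, independent of the instance, with the following property. For every typical frame, w.o.p. the final physical spins satisfy $C(z)\le C(\tau x^k)+\varepsilon n$, whatever their values outside $W$.

## IV. Performance guarantees

**Theorem 1.** For every $(k,L)$ first-order method, $K\ge2$ and $0<\varepsilon<1/2$, there is a QAOA schedule of depth
$$p\le\exp\big[O\big(k^9\log^3(KL/\varepsilon)\big)\big]$$
with the following property. For every $K$-regular instance and every real $E$, one shot on an integer version gives
$$\Pr[C(z)>E+\varepsilon n]\le C_0\Pr_\tau[C(\tau x^k)>E]+o(1).\tag{7}$$
The constant $C_0$ does not depend on $n$. The $o(1)$ term is uniform in the instance and in $E$, apart from the failure probability in (W2). Each angle is either a constant or a constant divided by $\kappa$, and these constants depend on neither the instance nor $n$.

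In particular, if the classical method reaches a cost with probability tending to one, so does a single shot, up to $\varepsilon n$.

*Proof.* Compile the program of Lemma 6 by Lemma 3. Since $q=O(k^3\log(KL/\varepsilon))$, the depth is as stated. Only the parity gates involve $1/\kappa$.

Given $(T,\ell)$, the circuit outside $T$ consists exactly of single-qubit gates and $O_*(1)$ evolutions (4) with angles $O_*(1)$. These evolutions contain $\kappa w$, which is correlated with the labels. To remove the correlation, factor each one into an evolution with $J$ and an evolution with $\kappa w-J$. Expand all factors of the second kind in Taylor series.

Under (W2), the terms of total order $d$ have total absolute coefficient at most $[O_*(n^{0.8})]^d/d!$. Orders $d>n^{0.9}$ therefore contribute $o(1)$ in operator norm. Every other term is the circuit with couplings $J$ and a pattern $\pi$ of at most $2n^{0.9}$ inserted $Z$ gates. There are $e^{o(n)}$ patterns, and their total absolute coefficient is $e^{o(n)}$.

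Call a frame *good* if it is typical and $C(\tau x^k)\le E$. Let $\Psi_\pi(T,\ell,z_S)$ be the probability that the circuit with pattern $\pi$ violates the conclusion of Lemma 6. Under (W2), the actual failure probability given $w$ and $z_S$ is at most
$$o(1)+\min\Big\{1,\ \mathbf 1_{\text{not good}}+\mathbf 1_{\text{good}}\,e^{o(n)}\sum_\pi\Psi_\pi\Big\}.$$
This bound depends on $w$ only through $(T,\ell)$.

In the independent model, Lemmas 3 and 6 give $\mathbb E[\mathbf 1_{\text{good}}\Psi_\pi]\le e^{-\Omega(n)}$, uniformly in $\pi$. By Lemma 2, the minimum thus has mean at most $\Pr_\tau[C(\tau x^k)>E]+o(1)$. Lemma 1 now gives Eq. (7). ∎

**Theorem 2.** Let $b=0$, and let the couplings be independent with a fixed, nondegenerate, symmetric, sub-Gaussian law. For every $\alpha\in(0,1)$ there is an instance-independent schedule of depth
$$p\le\exp\big[(2/(1-\alpha))^{c}\big]$$
for which $\mathrm{STS}_\alpha\to1$ in probability as $n\to\infty$. The exponent $c$ depends only on the kurtosis of the law. If the law is integer-valued and takes both parities, the cost Hamiltonian is used unchanged. Otherwise it is rounded as in Section III A.

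The integer case includes the rounded Gaussian SK ensemble of Ref. [3]. It also includes weighted MaxCut with edge probability $1/2$ and weights uniform in $\{-100,\dots,100\}$.

*Proof.* Normalize a sample to a matrix $J$ with entry variance $1/n$. With probability $1-o(1)$ we have $\|J\|\le3$. Standard moment bounds show that, uniformly in $i$, $\sum_lJ_{il}^2\to1$ and $n\sum_lJ_{il}^4$ tends to the kurtosis. Bernstein's inequality gives $\max_{i\ne j}|(J^2)_{ij}|=O_*(\sqrt{\log n/n})$. Hence Eq. (1) holds with a $K$ that depends only on the kurtosis.

In the integer case, write $J=\kappa w'$ and obtain $w$ by resampling each entry of $w'$ with probability $n^{-3/4}$. Conditional on $J$, property (W1) holds for large $n$. The sum in (W2) has mean $O_*(n^{3/4})$, so (W2) holds as well. Since $w$ has exactly the law of $w'$, we may regard $w$ as the given instance and $J$ as an auxiliary matrix used only in the proof. Their costs differ by $o(n)$.

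Let $P_*>0$ be the Parisi constant. Appendix E constructs a method with $k,\log L\le\varepsilon^{-O(1)}$ whose value is at most $-(P_*-O(\varepsilon))n$ with probability $1-o(1)$. Averaging Eq. (7) over $J$ gives the same bound for one shot.

Ground-state universality for centered laws with a finite third moment [16] gives $c_{\min}/n\to-P_*$ and $c_{\max}/n\to P_*$. Take $\varepsilon$ to be a small constant times $1-\alpha$. Then $\mathbb EP_\alpha\to1$, which proves the claim. ∎

## V. Discussion and outlook

For the two main ensembles of Ref. [3], constant shot complexity holds asymptotically at every AR below one, with the optimal constant $1$. The depth need not grow with $n$, and it is at most exponential in a power of $1/(1-\alpha)$. The angles come from Fourier coefficients of functions built from the $f_t$, so no search over angles is involved. Theorem 1 also transfers any classical guarantee for a method of the form (2) to other regular instances, including correlated couplings and linear terms.

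Several limitations should be noted.

First, the depth bound is far too large for practice, and we have not estimated the size at which the asymptotics set in. Numerical results suggest that polynomial depth in $1/(1-\alpha)$ suffices [7]. We do not prove this, nor do we analyze the two-parameter schedule of Ref. [3].

Second, the parity gates need integer couplings and precisely tuned angles of order $1/\kappa$. Reference [8] needs neither. All gates are assumed noiseless.

Third, the sparse toric and Cauchy ensembles of Ref. [3] violate Eq. (1), as does its ensemble with positive mean weights.

Finally, Theorem 2 uses the recent full-support theorem for the SK model [17, 18], whereas Theorem 1 does not. Neither theorem implies a quantum advantage, since the circuit reproduces a classical algorithm.

Natural next steps are polynomial dependence on the accuracy and extensions to sparse and higher-order cost functions.

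## Appendix A: Distribution of the labels

Fix a partition into $d\le2^s$ parts of size at least $\rho n$, where $\rho=2^{-s-1}$. Let $\pi_{ia}$ be the parity of the total weight from site $i$ to part $a$. We claim that every value of this array has probability $O_*(2^{-dn})$.

Let $a(i)$ be the part containing $i$. For $u\in\mathbb F_2^{n\times d}$,
$$\sum_{i,a}u_{ia}\pi_{ia}=\sum_{i<j}w_{ij}\big(u_{i,a(j)}+u_{j,a(i)}\big)\pmod2 .$$
If $e(u)$ of the brackets are odd, (W1) bounds the corresponding Fourier coefficient by $\exp[-2n^{-0.8}e(u)]$.

The sum of these bounds factorizes over unordered pairs of parts, including equal parts. Each factor is a sum over the cuts of a complete bipartite or complete graph. Such a graph has Laplacian gap at least $\rho n$, so a cut whose smaller side has $j$ vertices contains at least $\rho nj/2$ edges. Each factor is therefore at most
$$2\sum_{j\ge0}n^je^{-\rho n^{0.2}j}=2+o(1).$$
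Fourier inversion proves the claim.

Call a level-$j$ partition *balanced* if all its classes have size at least $2^{-j-1}n$. Prescribe a level-$(j+1)$ partition that refines a balanced one. This fixes the parities from each site to the $j+1$ strictly nested classes containing it at levels $0,\dots,j$. These are independent linear conditions on that site's row of the level-$j$ array. The prescribed partition thus has probability $O_*(2^{-(j+1)n})$. Unbalanced partitions form an exponentially small fraction of all partitions. By induction, level $s$ is balanced with probability $1-o(1)$.

Now prescribe a balanced level-$s$ partition and all labels. This imposes $s$ conditions on each row in $T$ and $s+r$ conditions on every other row. To see that the latter are independent, note that a class containing $i\notin T$ either contains $T$ or misses it. In a vanishing linear combination of indicators, the nested classes therefore contribute a constant on $T$. Evaluation on $T_{r+1}$ shows that this constant is zero, so no $T_a$ occurs. The nested classes are themselves independent.

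The probability is thus $O_*(2^{-sn-r(n-|T|)})$. This is a constant times the probability under independent uniform choices, and Lemma 1 follows. ∎

## Appendix B: Typical frames

Item 1 of Lemma 2 and the first two bounds of item 2 follow from Hoeffding's inequality and $\sum_lJ_{il}^4\le K^4/n$.

For $i\ne j$, the mean of $(JP_RJ)_{ij}$ has modulus at most $1/\log n$, and $\sum_lJ_{il}^2J_{jl}^2\le K^4/n$. With probability $1-o(1)$, all these entries therefore have modulus at most $2/\log n$. In each row their squares sum to at most $K^4$, so their fourth powers sum to at most $4K^4/\log^2n$. Hoeffding's inequality for the independent indices gives the third bound, with failure probability $e^{-\Omega(\log^2n)}$ per row.

For item 3, $h_i$ is a sum of independent terms bounded by $Kn^{-1/4}$, with variance at least $1/(2K^2G)$. By the Berry–Esseen theorem,
$$\mathbb E\sum_i\big(2-|h_i|/\delta^2\big)_+\le O(K\sqrt G\,\delta^2)n+o(n)\le\delta n/2.$$
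The sum is a linear combination of three functions of the form $\sum_i|h_i-\mathrm{const}|$. Each is convex and $K\sqrt n$-Lipschitz in $z_S$, so Talagrand's inequality gives item 3.

For item 4, condition on $\tau$, which fixes $x=x^t$. Write $J_{\rm d}x=Jx/M+v$, where
$$v_i=\sum_jJ_{ij}x_j\big(\mathbf 1[i,j\text{ have equal index}]-1/M\big).$$
Given the index of $i$, the terms are independent and centered. Hence $\mathbb Ev_i^2\le K^2/M$ and $\mathbb Ev_i^4=O_*(1)$.

Let $v'$ result from resampling the index of $j$, and let $I$ range over the $M$ index classes. Then $\|v\|^2$ changes by at most
$$|v_j^2-v_j'^2|+4\max_I|(JP_Iv)_j|+K^2.$$
The expected squares of these bounds sum over $j$ to $O_*(n)$. By Efron–Stein, $\|v\|^2\le2K^2n/M$ with probability $1-o(1)$, which gives item 4. ∎

## Appendix C: Reading and erasing

Let $\zeta$ have independent centered entries, each ranging over an interval of length two. Let $\|A\|=O_*(1)$, and let every row of $A$ have norm at most $t/G$. Then w.o.p.
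$$\operatorname{dist}\big(A\zeta,[-t,t]^n\big)\le t\delta\sqrt n.\tag{8}$$
Indeed, Hoeffding's inequality bounds the mean squared distance by $t^2e^{-G^2/2}n$, and the distance is convex and Lipschitz.

To prove Lemma 5, let $r^0$ be the old content of $R$, extended by zero. Put
$$y'=\xi y,\qquad u=\lambda Jy',\qquad Q=J\operatorname{diag}(r^0)J.$$
The vector $y'$ is uniform on $\{\pm1\}^B$ and independent of $r^0$. After writing,
$$Jz_R=\lambda Qy'+J\big[r^0(e+\nu+f)\big].$$
Here $e=\mathbb E_\theta\operatorname{sgn}(u-\theta)-u$, and $\nu$ is the centered threshold noise. The vector $f$ accounts for faults and smoothing, and $\|f\|=O(\sqrt{\delta n})$ by Lemmas 3 and 4.

Let $F$ be the set where $r^0=-1$, so that $Q=JP_RJ-2JP_FJ$. Cauchy–Schwarz and Eq. (1) give $\sum_{l\in F}J_{jl}^2\le K^2G^{-12}$. Lemma 2 then implies:

- $\lambda Q_{jj}\ge G^3/(3K^2)\ge2G^2$;
- the off-diagonal part of $\lambda P_BQP_B$ has row norms at most $4K^2/G^2\le1/G$;
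- $\lambda JP_B$ has row norms at most $1/G$.

Apply Eq. (8) with $t=1$ to the off-diagonal part of $\lambda P_BQy'$ and to $u$. The second application gives $\|e\|=O(\delta\sqrt n)$, because $\mathbb E_\theta\operatorname{sgn}(u_l-\theta_l)$ is within $O(\delta)$ of $u_l$ clipped to $[-1,1]$. Conditional on $\xi$, apply Eq. (8) with $t=KG$ to $J(r^0\nu)$.

On $B$, the vector $Jz_R$ therefore equals $(\lambda Q_{jj}y_j')_j$, plus a vector with entries at most $1+KG$ in modulus, plus a vector of norm $O(K\sqrt{\delta n})$. The last vector exceeds $1$ in modulus on $O(K^2\delta)n$ sites. Since $2G^2-2-KG\ge1$, the first statement follows.

At erasure, $u$ has moved by at most $2\lambda KN^{-3.5}\sqrt n$. Lemma 4 applies with $\Delta=2$ and $\eta=N^{-2.1}$. The two applications of gate (6) thus cancel outside $O(N^{-2.1}+\delta)n\le N^{-2}n$ sites. ∎

## Appendix D: The classical program

**Reference iteration.** Let $\tilde g^t$ and $\tilde x^t$ be the iterates (2) on $W$ for the matrix $P_W(J-J_{\rm d})P_W$, whose norm is at most $2K$. Put $d_t=\|\tilde x^t-x^t_W\|/\sqrt n$. Then $d_0=0$, and Lemma 2 gives
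$$d_t\le L\sum_{j<t}\Big(2Kd_j+3K/\sqrt M+2K\sqrt{2(m+2)/G}\Big).$$
For large $c_0$, it follows that
$$d_k\le(1+2KL)^k\,O\big(kKL\sqrt{m/G}\big)\le(\varepsilon/20K)^2.\tag{9}$$
On a block $A$ and for $t\ge1$, we have $\tilde g^t=\sum_{B\ne A}u^{t,B}$, where $u^{t,B}=P_AJP_B\tilde x^{t-1}$.

**Words.** A *word* consists of $q$ cells. At each site it holds a multiple of $\Delta_0$ modulo $2/\delta$, represented in $[-1/\delta,1/\delta)$. Adding a number determined by other cells or by a field takes $q$ updates, starting from the most significant bit.

Write $[u]_\Delta=\Delta\lfloor(u+o)/\Delta\rfloor$, with label offsets $o$ as in Lemma 4. The offsets of level $t$ are fixed once and for all. On $A$, define
$$\bar g^0=[b]_{\Delta_0},\qquad \bar g^t=\sum_{B\ne A}[u^{t,B}]_{\Delta_t}.$$

**Procedure.** $\mathrm{Add}_0(A,\pm)$ adds $\pm[b]_{\Delta_0}$ to a target word on $A$. For $t\ge1$, $\mathrm{Add}_t(A,\pm)$ performs the following for every block $B\ne A$.

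1. Open $t$ words on $B$ and fill them by $\mathrm{Add}_j(B,+)$, $j<t$. Applying $f_{t-1}$ to them defines, within $2^{-q}$, a vector $\hat x=\sum_{a=1}^q2^{-a}\sigma^a$ with $\sigma^a\in\{\pm1\}^B$.
2. For each $a$, compute $\sigma^a$ in a new cell and swap it into $z_B$. Add $[Jz_B]_{\Delta_0}$, with fresh offsets, to a new word $w_a$ on $A$. Swap back, uncompute $\sigma^a$, and close its cell.
3. Add $\pm[\sum_a2^{-a}w_a]_{\Delta_t}$ to the target word.
4. Repeat step 2 with the same offsets, now subtracting from the existing $w_a$. Close these words.
5. Run $\mathrm{Add}_j(B,-)$, $j<t$, and close the words on $B$.

**Claim.** W.o.p., all closings are legal, and every call $\mathrm{Add}_t(A,\pm)$ changes its target by $\pm\hat g$, where

- (a) $\hat g=\bar g^t$ outside $N^{-8}n$ sites;
- (b) $|\hat g-\tilde g^t|_*\le2M\Delta_t$, with $|v|_*^2=n^{-1}\sum_{i\in A}\min(1,v_i^2)$.

*Proof.* We induct in the order of execution, so Lemma 5 is always applicable. For $t=0$, use Lemma 4 with $\eta=\Delta_0^4$.

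Let $t\ge1$. Since $|f_{t-1}|\le1$ and $L\ge2$, statement (b) for the inner calls gives
$$\|\hat x-\tilde x_B^{t-1}\|\le3kLM\Delta_{t-1}\sqrt n.$$

In steps 2 and 4, $z_B=\sigma^a$ outside $N\sqrt\delta\,n$ sites. Hence $\|Jz_B-J\sigma^a\|\le\Delta_0^7\sqrt n$. The vector $\sigma^a$ is fixed before the fresh offsets are used. By Lemma 4 with $\eta=\Delta_0^4$, both steps produce $[J\sigma^a]_{\Delta_0}$ outside $O(\Delta_0^4)n$ sites. Their closings are therefore legal. Overflow of any of the sums affects only $O(M^2K^2\delta^2)n$ sites, by Chebyshev's inequality.

Outside $\Delta_0^3n$ sites, step 3 thus adds $\pm[\hat u]_{\Delta_t}$, where $\hat u=\sum_a2^{-a}[P_AJ\sigma^a]_{\Delta_0}$. Moreover,
$$\|\hat u-u^{t,B}\|\le(3kKLM\Delta_{t-1}+\Delta_0)\sqrt n\le N^{-13}\Delta_t\sqrt n.$$
Each block contributes at most $\Delta_t+N^{-13}\Delta_t+\Delta_0^{3/2}$ to the error in (b). Summing over blocks proves (b).

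The vector $u^{t,B}$ depends only on the frame, so Lemma 4 applies with $\eta=N^{-26/3}$. Summed over blocks, the mismatches number $O(MN^{-26/3})n\le N^{-8}n$. This proves (a).

Finally, (a) for the inner calls shows that the words in step 5 return to zero outside $2N^{-8}n$ sites. Their closings are legal too. ∎

**Output.** For each block $A$, fill $k+1$ words by $\mathrm{Add}_0,\dots,\mathrm{Add}_k$. Let $\hat x^k$ be $f_k$ of these words, and flip $z_i$ with probability $(1-\hat x_i^k)/2$. Then uncompute and close the words.

At most $(k+1)^2q+q^2+2\le m$ registers are in use at once. The gate counts satisfy $N_0=O(q)$ and $N_t\le M(2\sum_{j<t}N_j+O(q^2))$. The whole program therefore has $O(q^2)(3M)^{k+1}\le N$ gates.

Apart from the output flips, the program restores the work spins outside $O(N^{-6})n$ sites. Use the uniform variables that drive the output flips to define independent spins $\sigma_i^*$ with means $x_i^k$. By (b), Eq. (9), item 1 of Lemma 2 and Hoeffding's inequality, w.o.p. $z$ and $\sigma^*$ differ on at most $(\varepsilon/8K)^2n$ sites, counting all of $V\setminus W$.

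Changing $\eta n$ spins changes the cost by at most $4K\sqrt\eta\,n$, which here is $\varepsilon n/2$. The cost of $\sigma^*$ has mean equal to the value of the method. It is w.o.p. within $\varepsilon n/2$ of that mean, by Talagrand's inequality for the convex function $C(z)+K\|z\|^2/2$. This proves Lemma 6. ∎

## Appendix E: A first-order method for the SK model

We use incremental AMP [19, 20]. Polynomial iteration counts, with explicit exponents, are due to Herman *et al.* [21]. We give a short derivation because we also need a bound on the Lipschitz constant. Notation in this appendix is local.

**Cited input.** The full-support theorem [17, 18], combined with Section 6 of Ref. [20], gives the following facts (see also Ref. [21]). There are a nonnegative, nondecreasing, integrable function $\zeta$ on $[0,1)$ and a solution of
$$\partial_t\mu+\tfrac12\partial_x^2\mu+\zeta\mu\,\partial_x\mu=0$$
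with $|\mu|\le1$ and $a=\partial_x\mu\ge0$. Its spatial derivatives are bounded when $t$ stays away from $1$. For Brownian motion $B$ and the diffusion $dX=\zeta\mu(t,X)\,dt+dB$, $X_0=0$,
$$\mathbb E\mu(t,X_t)^2=t,\qquad\int_0^1\mathbb Ea(t,X_t)\,dt=P_*.$$
Along any solution of this stochastic equation, Itô's formula gives $d\mu=a\,dB$ and $da=-\zeta a^2dt+\partial_xa\,dB$. In particular, $\mathbb Ea(t,X_t)^2=1$.

**Derivative bounds.** Monotonicity and integrability give $\zeta\le Z=O(1/\varepsilon)$ on $[0,1-\varepsilon/3]$. The heat semigroup $\mathcal P_t$ satisfies $\|\partial_x\mathcal P_tf\|_\infty\le t^{-1/2}\|f\|_\infty$, and
$$\mu(t)=\mathcal P_{t'-t}\,\mu(t')+\int_t^{t'}\zeta(r)\,\mathcal P_{r-t}(\mu a)(r)\,dr.$$
Consider a window ending at $t'$ of length $l=\min\{\varepsilon/3,(2\pi Z)^{-2}\}$. Let $S_j$ be the supremum of $\sqrt{t'-t}\,\|\partial_x^j\mu(t)\|_\infty$ over the window.

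Differentiating once gives $S_1\le1+S_1/2$. Hence $\|a(t)\|_\infty\le2/\sqrt l$ for $t\le1-2\varepsilon/3$. Differentiating twice, on windows in this range, gives $S_2\le2/\sqrt l+8Z+S_2/2$. Thus $\zeta$, $a$ and $|\partial_xa|$ are bounded on $[0,1-\varepsilon]$ by some $H=\varepsilon^{-O(1)}$.

**Discretization.** Put $h=(1-\varepsilon)/k$, $t_j=jh$ and $G_j=(B_{t_j}-B_{t_{j-1}})/\sqrt h$. Define $Y_0=0$ and
$$Y_{j+1}=Y_j+\mu(t_j,Y_j)\int_{t_j}^{t_{j+1}}\zeta\,dt+\sqrt h\,G_{j+1}.$$
Let $X^{(i)}$ be the diffusion started from $Y_i$ at time $t_i$. Since $d\mu=a\,dB$, we have $\mathbb E|X^{(i)}_{t_{i+1}}-Y_{i+1}|\le H^2h^{3/2}$.

Two solutions driven by the same noise do not cross. The function $\mu$ is monotone in $x$ and is a martingale along each solution. Hence $\mathbb E|\mu(t,X_t^{(i)})-\mu(t,X_t^{(i+1)})|$ is constant for $t\ge t_{i+1}$, and it is at most $H^3h^{3/2}$. Summing over $i<j$ gives
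$$\mathbb E|\mu(t_j,X_{t_j})-\mu(t_j,Y_j)|\le H^3\sqrt h.$$
At any fixed time, $a\ge0$ implies
$$|a(x)-a(y)|^2\le|a(x)^2-a(y)^2|\le2H|\mu(x)-\mu(y)|.$$
Together with the equation for $da$, this shows that some $k=\varepsilon^{-O(1)}$ gives $h\le\varepsilon$ and $\|a(t,X_t)-a(t_j,Y_j)\|_{L^2}\le\varepsilon$ for all $t\in[t_j,t_{j+1}]$.

Let $A_j(G_1,\dots,G_j)$ be $a(t_j,Y_j)$ normalized in $L^2$. It is within $2\varepsilon$ of $a(t,X_t)$. Let $\chi$ be clipping at level $O(1/\varepsilon)$, normalized so that $\mathbb E\chi(G_1)^2=1$ and $\|\chi(G_1)-G_1\|_{L^2}\le\varepsilon$. Put $\varpi=\mathbb E[G_1\chi(G_1)]=\mathbb E\chi'(G_1)\ge1-\varepsilon$. The functions
$$F_0=1,\qquad F_j=A_{j-1}\,\chi(G_j)\quad(1\le j\le k)$$
are orthonormal. By Itô's isometry, $x=\sqrt h\sum_{j=1}^kF_j$ is within $3\varepsilon$ in $L^2$ of $\mu(t_k,X_{t_k})\in[-1,1]$. Also, since $\mathbb Ea\le1$,
$$h\sum_{j=1}^{k-1}\mathbb EA_j\ge P_*-O(\varepsilon).$$

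**Message passing.** Run
$$y^1=-J\mathbf 1,\qquad y^{j+1}=-JF_j-\varpi\,(\mathbb EA_{j-1})\,F_{j-1},$$
with $F_j$ evaluated entrywise at $(y^1,\dots,y^j)$. The last term is the full Onsager correction, because all other partial derivatives of $F_j$ have Gaussian mean zero.

We use Theorem 2.4 of Ref. [22]. For Wigner matrices, Lipschitz updates and nonsingular limiting covariance, the empirical law of the AMP iterates converges in Wasserstein-2 distance to a centered Gaussian with covariance $(\mathbb EF_iF_j)$. Here that covariance is the identity. Since $\mathbb EF_iG_j=\varpi\,\mathbb EA_{i-1}\,\mathbf 1[i=j]$,
$$\frac{x^TJx}{2n}\to-h\varpi\sum_{j=1}^{k-1}\mathbb EA_j\le-P_*+O(\varepsilon).$$
Clipping $x$ to $[-1,1]^n$ changes this by $O(\varepsilon)$, because $\|J\|\le3$.

To obtain the form (2), divide each $F_j$, $j<k$, by a common bound $\varepsilon^{-O(1)}$, and take the clipped $x$ as $x^k$. Each step of the recursions for $Y_j$ and $y^j$ multiplies Lipschitz constants by at most $\varepsilon^{-O(1)}$. Hence $\log L=O(k\log(1/\varepsilon))$. The gauge has no effect, because $J^\tau$ and $J$ have the same law. ∎
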